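# Fredholm bisingular operators are elliptic: a proof by positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borsero and Seiler proved that a classical bisingular pseudodifferential operator is Fredholm if and only if its two operator-valued principal symbols are invertible. We give a short proof of the hard direction. One argument covers operators of Shubin type on $\mathbb R^m\times\mathbb R^n$ and operators on a product of closed manifolds, for all orders, Sobolev exponents and vector bundles. The Fredholm property makes a certain operator of the calculus nonnegative, and a nonnegative operator has a nonnegative principal symbol. A proof of the converse is included.

## 1. Introduction

We work on a product $X\times Y$ in either of two settings.

* **(S)** $X=\mathbb R^m$ and $Y=\mathbb R^n$, with trivial bundles $E,F$ and symbols of Shubin type [1]. The sets $S_X,S_Y$ are the unit spheres of $\mathbb R^{2m},\mathbb R^{2n}$.
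* **(R)** $X,Y$ are closed Riemannian manifolds of dimensions $m,n$, and $E,F$ are arbitrary Hermitian vector bundles over $X\times Y$, as in Rodino's calculus [11]. The sets $S_X,S_Y$ are the unit cosphere bundles.

A classical bisingular operator $A\in\Psi^{\mu,\nu}(E,F)$ has two principal symbols. The first, $\sigma_1(A)$, is a family of operators of order $\nu$ on $Y$, parametrized by $S_X$. The second, $\sigma_2(A)$, is a family of operators of order $\mu$ on $X$, parametrized by $S_Y$.

The operator $A$ is *elliptic* if each value of $\sigma_1(A)$ is invertible $H^t\to H^{t-\nu}$ for some $t$, and each value of $\sigma_2(A)$ is invertible $H^s\to H^{s-\mu}$ for some $s$. By Lemma 4 below, it is equivalent to require invertibility for all exponents, or within the calculus.

**Theorem 1** (Borsero–Seiler [3, Theorems 2.5 and 3.3]). *In either setting, let $\mu,\nu\in\mathbb R$ and $A\in\Psi^{\mu,\nu}(E,F)$. The following are equivalent.*

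* (a) *$A$ is elliptic.*
* (b) *$A:H^{s,t}(E)\to H^{s-\mu,t-\nu}(F)$ is Fredholm for every $(s,t)\in\mathbb R^2$.*
* (c) *This map is Fredholm for some $(s,t)\in\mathbb R^2$.*

The implication (a)⇒(b) goes back to [11] and [1], and (b)⇒(c) is trivial. The main result of [3] is (c)⇒(a).

### Previous proofs

We know of two routes to (c)⇒(a).

The proof in [3] adapts a method of Gohberg [4] and Hörmander [6]. In setting (S), it reduces to an operator of order zero with an operator-valued symbol and conjugates by translations combined with dilations. Norm convergence on test functions is obtained from estimates for all derivatives of the rescaled symbol, integration by parts, and two applications of dominated convergence. Weak convergence then removes the compact remainder [3, 2.6–2.9].

Setting (R) is treated separately [3, §3.2]. It uses a second family of dilations, a product structure for the bundles over sets $U\times Y$, and a localization of the Fredholm inverse. The localization creates a noncompact error, which is handled as a map $L^1\to L^2$.

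The second route uses $C^*$-algebras and is sketched in [3, Remark 2.10]. In setting (S), Bohlen [2, Theorem 3.5] computes the quotient of the norm closure of $\Psi^{0,0}$ by the compact operators. He uses density of tensor products, nuclearity, and the $C^*$-symbol sequence of each factor. That sequence already contains the one-factor case of the theorem.

### What is new

Our contribution is the proof of (c)⇒(a) in Section 3. We read the a priori estimate for $A$ as an inequality $Q\ge0$ inside the calculus and take its principal symbol. This removes the technical steps above for four reasons.

* The quadratic form of $Q$ is the integral of its symbol against a Schwartz function. No derivative of a symbol has to be estimated.
* Nonnegativity survives restriction to sections with small support. There is no localization error.
* We localize at a point only after taking the limit. No dilation is needed.
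* The kernel of $A$ contributes a term of lower order. No Fredholm inverse or weak convergence is needed.

Apart from elementary functional analysis, the proof uses only the basic rules of the calculus, which [3] also takes as given. It uses no lemma of [3] and no Fredholm criterion for ordinary pseudodifferential operators.

The individual ingredients are classical. The a priori estimate is the easy half of Peetre's lemma [9], and testing such estimates on oscillating functions is standard for ordinary operators [7, §19.5]. Recovering a principal symbol by modulation is due to Hörmander [5]. Phase-space translations are the basic tool of the limit operator method [10].

## 2. Definitions and rules of the calculus

*Test sections* are Schwartz functions in (S) and smooth sections in (R). We write $\langle\cdot,\cdot\rangle$ for $L^2$ inner products and $*$ for formal adjoints.

**Symbols.** Write $z=(x,\xi)\in\mathbb R^{2m}$ and $w=(y,\eta)\in\mathbb R^{2n}$. Put $[z]=|z|$ in (S) and $[z]=|\xi|$ in (R), and define $[w]$ likewise.

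A classical bisingular symbol $a(z,w)$ of order $(\mu,\nu)$ is a classical symbol of order $\mu$ in $z$ with values in the classical matrix symbols of order $\nu$ in $w$. This notion is symmetric in the two factors. The leading term $a_\mu(z,w)$ of the expansion in $z$ is smooth where $[z]\neq0$. It is positively homogeneous of degree $\mu$, in $z$ for (S) and in $\xi$ for (R). We have

$$
\begin{aligned}
|a(z,w)|&\le C(1+[z])^{\mu}(1+[w])^{\nu},\\
|a(z,w)-a_\mu(z,w)|&\le C[z]^{\mu-1}(1+[w])^{\nu}\qquad([z]\ge1).
\end{aligned}\tag{1}
$$

**Operators.** Set

$$
\operatorname{op}(a)u(x,y)=(2\pi)^{-m-n}\int e^{i(x\cdot\xi+y\cdot\eta)}a(z,w)\,\hat u(\xi,\eta)\,d\xi\,d\eta .
$$

The first principal symbol of this operator is $z\mapsto a_\mu(z,y,D_y)$. The second is defined symmetrically. In (S), these operators form $\Psi^{\mu,\nu}$.

In (R), one requires $\chi A\chi'$ to have this form for all cutoffs $\chi,\chi'$ supported in a product of charts over which the bundles are trivial. The charts need not be connected. The local principal symbols are the corresponding localizations of an operator $\sigma_1(A)(x,\xi)$ on $Y$, which acts from $E_x=E|_{\{x\}\times Y}$ to $F_x=F|_{\{x\}\times Y}$.

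**Sobolev norms.** Fix the usual order reductions $\Lambda_X^s,\Lambda_Y^t$. These are invertible scalar classical operators of orders $s,t$, with principal symbol $1$ on $S_X,S_Y$. For each bundle, fix an isometric embedding $\iota$ into a trivial bundle, and put

$$
L^{s,t}=(\Lambda_X^s\otimes\Lambda_Y^t)\,\iota\in\Psi^{s,t}.
$$

Then $\sigma_1(L^{s,t})(\zeta)=\Lambda_Y^t\iota$ for $\zeta\in S_X$. The spaces $H^{s,t}$ on $X\times Y$ (called $Q^{s,t}$ in [3]) and $H^t$ on $Y$ are the completions of the test sections in the norms

$$
\|u\|_{s,t}=\|L^{s,t}u\|_{L^2(X\times Y)},\qquad
\|e\|_t=\|\sigma_1(L^{s,t})(\zeta)\,e\|_{L^2(Y)}.\tag{2}
$$

**Rules.** We use the following standard facts [1, 8, 11], and their counterparts with the factors exchanged.

* **(C1)** Orders add under composition and are preserved by adjoints. Moreover, $\sigma_1(AB)=\sigma_1(A)\sigma_1(B)$ and $\sigma_1(A^*)=\sigma_1(A)^*$.
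* **(C2)** Operators in $\Psi^{\mu,\nu}$ map $H^{s,t}$ continuously to $H^{s-\mu,t-\nu}$. The $L^2$ pairing identifies the dual of $H^{s,t}$ with $H^{-s,-t}$. For $s\ge s'$ and $t\ge t'$, the inclusion $H^{s,t}\subset H^{s',t'}$ is continuous, and it is compact if both inequalities are strict.
* **(C3)** The map $\sigma_1$ sends $\Psi^{\mu,\nu}$ onto the smooth families over $S_X$ of classical operators of order $\nu$ on $Y$. Its kernel is $\Psi^{\mu-1,\nu}$.

Rule (C3) follows directly from the definitions. To lift a family, extend it homogeneously, cut it off near $[z]=0$, quantize, and patch. In (R), smoothness of a family refers to an identification of the bundles $E_x$ for nearby $x$, for instance by radial parallel transport.

The same rules hold for ordinary pseudodifferential operators on a single factor [12].

## 3. Fredholm implies elliptic

**Lemma 2.** *Let $Q\in\Psi^{r,\rho}(E,E)$ satisfy $\langle Qu,u\rangle\ge0$ for all test sections $u$. Then $\langle\sigma_1(Q)(\zeta)e,e\rangle\ge0$ for all $\zeta\in S_X$ and all test sections $e$ on $Y$.*

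*Proof.* First let $q$ be any symbol of order $(r,\rho)$, of either type. Fix $\theta=(\theta_1,\theta_2)\in\mathbb R^{2m}\setminus\{0\}$, with $\theta_1=0$ in (R), and put

$$
u_\lambda(x,y)=e^{i\lambda x\cdot\theta_2}\,u(x-\lambda\theta_1,y),\qquad\lambda\ge1 .
$$

For Schwartz functions $u,v$, the substitution $z\mapsto z+\lambda\theta$ gives

$$
\langle\operatorname{op}(q)u_\lambda,v_\lambda\rangle
=(2\pi)^{-m-n}\int e^{i(x\cdot\xi+y\cdot\eta)}
\big(q(z+\lambda\theta,w)\,\hat u(\xi,\eta),\,v(x,y)\big)\,dz\,dw .
$$

By (1) and the inequality $(1+[z+\lambda\theta])^r\le(1+\lambda[\theta])^r(1+[z])^{|r|}$, the function $\lambda^{-r}q(z+\lambda\theta,w)$ is bounded by a polynomial in $(z,w)$, uniformly in $\lambda$. By (1) and homogeneity, it converges pointwise to $q_r(\zeta_x,w)$ as $\lambda\to\infty$, where

$$
\zeta_x=\theta\ \text{ in (S)},\qquad \zeta_x=(x,\theta_2)\ \text{ in (R)}.
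$$

The product $|\hat u(\xi,\eta)|\,|v(x,y)|$ decreases rapidly in all variables, so dominated convergence applies. Since $q_r(\zeta_x,w)$ does not depend on $\xi$, Fourier inversion in $\xi$ gives, for $Q=\operatorname{op}(q)$,

$$
\lim_{\lambda\to\infty}\lambda^{-r}\langle Qu_\lambda,v_\lambda\rangle
=\int\big\langle\sigma_1(Q)(\zeta_x)\,u(x,\cdot),\,v(x,\cdot)\big\rangle\,dx. \tag{3}
$$

*In (S)*, take $\theta=\zeta$ and $u=v=\varphi\otimes e$, where $\varphi$ is a Schwartz function with $\|\varphi\|_{L^2}=1$. The left side of (3) is nonnegative, and the right side is $\langle\sigma_1(Q)(\zeta)e,e\rangle$.

*In (R)*, write $\zeta=(x_0,\theta_2)$ in a coordinate ball $U\subset X$. Then (3) holds, with the Riemannian measures, for all smooth sections $u,v$ compactly supported in $U\times Y$. Indeed, both sides are additive in $u$ and in $v$. By a sufficiently fine partition of unity on $Y$, we may assume that both supports lie in $U\times V$, where $V$ is a coordinate ball or a disjoint union of two. There $E$ has a unitary frame, and after absorbing the densities into $v$ we are in the case already proved.

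Extend $e$ from $\{x_0\}\times Y$ to a smooth section $\tilde e$ of $E$. Taking $u=v=\varphi(x)\tilde e$ in (3) gives

$$
\int|\varphi(x)|^2\,\big\langle\sigma_1(Q)(x,\theta_2)\,\tilde e(x,\cdot),\,\tilde e(x,\cdot)\big\rangle\,dx\ge0
\qquad\text{for all }\varphi\in C_c^\infty(U).
$$

The inner product under the integral is continuous in $x$. It is therefore nonnegative at $x_0$. ∎

**Proposition 3.** *Let $A\in\Psi^{\mu,\nu}(E,F)$, and suppose that $A:H^{s,t}\to H^{s-\mu,t-\nu}$ has closed range and finite-dimensional kernel. Then $\sigma_1(A)(\zeta):H^t\to H^{t-\nu}$ is bounded below, uniformly in $\zeta\in S_X$.*

*Proof.* Decompose $u\in H^{s,t}$ as $u_0+u_1$, with $u_0\in\ker A$ and $u_1\perp\ker A$. The open mapping theorem gives $\|u_1\|_{s,t}\lesssim\|Au\|_{s-\mu,t-\nu}$. All norms on $\ker A$ are equivalent, so

$$
\|u_0\|_{s,t}\lesssim\|u_0\|_{s-1,t}\lesssim\|u\|_{s-1,t}+\|u_1\|_{s,t}.
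$$

Hence there is a constant $C$ with

$$
\|u\|_{s,t}^2\le C\|Au\|_{s-\mu,t-\nu}^2+C\|u\|_{s-1,t}^2. \tag{4}
$$

By (2), this says that the operator

$$
Q=C\,(L^{s-\mu,t-\nu}A)^*(L^{s-\mu,t-\nu}A)+C\,(L^{s-1,t})^*L^{s-1,t}-(L^{s,t})^*L^{s,t}\in\Psi^{2s,2t}(E,E)
$$

is nonnegative on test sections. The middle term has order $(2s-2,2t)$ and does not contribute to $\sigma_1(Q)$. Lemma 2, together with (C1) and (2), now gives

$$
0\le\langle\sigma_1(Q)(\zeta)e,e\rangle=C\|\sigma_1(A)(\zeta)e\|_{t-\nu}^2-\|e\|_t^2
$$

for all test sections $e$. The resulting lower bound extends to $H^t$ by density. ∎

**Proof of (c)⇒(a).** Let $A:H^{s,t}\to H^{s-\mu,t-\nu}$ be Fredholm. By Proposition 3, each $\sigma_1(A)(\zeta):H^t\to H^{t-\nu}$ is injective with closed range.

The dual map $A^*:H^{\mu-s,\nu-t}\to H^{-s,-t}$ is also Fredholm. By Proposition 3 again, $\sigma_1(A)(\zeta)^*:H^{\nu-t}\to H^{-t}$ is injective, so the range of $\sigma_1(A)(\zeta)$ is dense. Thus $\sigma_1(A)(\zeta)$ is invertible. Exchanging $X$ and $Y$ gives the same conclusion for $\sigma_2(A)$. ∎

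## 4. Elliptic implies Fredholm

This direction is the usual parametrix argument, and we claim no novelty for it. The first step is spectral invariance on a single factor. We derive it from Section 3, so that it need not be assumed.

**Lemma 4.** *Let $p(\zeta)$ be a smooth family of classical operators of order $\nu$ on $Y$. Suppose that each $p(\zeta)$ is invertible $H^t\to H^{t-\nu}$ for some $t$. Then $p(\zeta)^{-1}$ is a smooth family of classical operators of order $-\nu$.*

*Proof.* The assertion is local in $\zeta$ and invertibility is an open condition, so we may fix $t$.

Section 3 applies to operators on a single factor: take the other factor to be a point and omit its variables and indices. The symbol $\sigma_1$ is then the ordinary matrix-valued principal symbol. Hence each $p(\zeta)$ is elliptic in the ordinary sense.

The ordinary parametrix construction [12] gives a smooth family $b$ of classical operators of order $-\nu$ such that $k=1-pb$ and $k'=1-bp$ are smooth families of smoothing operators. From $p^{-1}=b+p^{-1}k=b+k'p^{-1}$ we obtain

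$$
p^{-1}=b+bk+k'p^{-1}k .
$$

Inversion of bounded operators is smooth in the operator norm. The last term is therefore smooth in $\zeta$ with values in $\mathcal L(H^{-j},H^j)$ for every $j$. In other words, it is a smooth family of smoothing operators. ∎

**Proof of (a)⇒(b).** By Lemma 4 and (C3), there are $B_1,B_2\in\Psi^{-\mu,-\nu}(F,E)$ with

$$
\sigma_1(B_1)=\sigma_1(A)^{-1},\qquad\sigma_2(B_2)=\sigma_2(A)^{-1}.
$$

Put $B=B_1+B_2-B_1AB_2$. Then

$$
1-BA=(1-B_1A)(1-B_2A),\qquad 1-AB=(1-AB_1)(1-AB_2).
$$

In each product, the first factor lies in $\Psi^{-1,0}$ and the second in $\Psi^{0,-1}$, by (C1) and (C3). Both products therefore lie in $\Psi^{-1,-1}$ and are compact on every $H^{s,t}$ by (C2). So $A$ is invertible modulo compact operators, and hence Fredholm, for every $(s,t)$. This completes the proof of Theorem 1. ∎

## 5. Remarks

**Only the leading term matters.** Section 3 uses the expansion of a symbol only through (1). It therefore also applies to the larger class of [1], mentioned in [3, footnote 1], in which only the leading homogeneous terms are required to exist.

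**Consequences.** Spectral invariance and the results on operators of Toeplitz type are deduced from Theorem 1 in [3, §2.4 and §4]. Those deductions are unchanged.
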